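\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Riesz equilibrium measures on Kleinian limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
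The symmetric $\alpha$-stable process, $0<\alpha<2$, hits a nonpolar compact subset of $\RR^d$, $d\ge2$, according to a measure equivalent to its Riesz equilibrium measure. We show that on the limit set of a convex cocompact Kleinian group this measure has smaller Hausdorff dimension than the set, unless the set is a round sphere. This holds for every $\alpha$ for which the limit set is nonpolar. We deduce a dimension drop for classical harmonic measure on limit sets lying in a hyperplane, in the whole nonpolar range of dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\RR^d$ be compact and let $0<t<\dim\Lambda$. The \emph{Riesz equilibrium measure} $\omega_t$ is, up to normalization, the probability measure on $\Lambda$ that minimizes the energy
\begin{align*}
\iint |x-y|^{-t}\,d\nu(x)\,d\nu(y).
\end{align*}
When $\alpha=d-t$ is less than $2$, it describes where a symmetric $\alpha$-stable process coming from infinity first meets $\Lambda$. The \emph{dimension} of a measure is the smallest Hausdorff dimension of a Borel set of full measure, and one speaks of a \emph{dimension drop} when $\dim\omega_t<\dim\Lambda$. There is no drop on a round sphere. Being a fractal does not force one either, since there are Ahlfors regular Cantor sets on which classical harmonic measure is comparable to Hausdorff measure~\cite{DJJ,CJT}. The question is therefore whether a drop is forced by conformal dynamics. We answer it for Kleinian limit sets.

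\begin{theorem}\label{thm:main}
Let $\Gamma$ be a nonelementary convex cocompact group of M\"obius transformations of $\RR^d\cup\{\infty\}$ whose limit set $\Lambda$ lies in $\RR^d$. Put $\delta=\dim\Lambda$ and suppose
\begin{align*}
\max\{0,d-2\}<t<\delta .
\end{align*}
Then either $\Lambda$ is a round sphere of some dimension or $\dim\omega_t<\delta$.
\end{theorem}

\begin{remark}
For $t\ge\delta$ the set $\Lambda$ is polar. So when $d\geq 2$ the theorem covers every $\alpha\in(0,2)$ for which the stable process hits $\Lambda$. The starting point of the process does not matter, by Lemma~\ref{lem:compare}. We do not treat groups with parabolic elements, or the endpoint $\alpha=2$ for limit sets that lie in no proper sphere.
\end{remark}

If there is no drop, an ergodicity argument shows that the inverse of the operator with kernel $|x-y|^{-t}$ on $\Lambda$ has off-diagonal kernel $-c|x-y|^{t-2\delta}$. This is indeed what happens on a sphere. The main work is to show that it cannot happen on any other limit set. We twist both operators along a loxodromic element and continue them meromorphically in the twisting parameter. Their poles are counted by polynomials on the smallest sphere $S^k$ containing $\Lambda$, and the two sets of poles are shifted against each other by $\delta-t$. Jensen's formula then forces the logarithm of a Fredholm determinant to have size $N^k$ at parameter $N$. Since the operators act on a set of dimension $\delta$, that size is at most about $N^\delta$.

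The closest earlier result is a theorem of Tolsa, which concerns $t=d-1$.

\begin{theorem}\cite[Theorem 1.1]{Tol}\label{thm:tolsa}
Let $E\subset\RR^d\times\{0\}$ be a compact Ahlfors $\delta$-regular set with $d-\frac12\le\delta<d$. Then the harmonic measure of $\RR^{d+1}\setminus E$ has dimension less than $\delta$.
\end{theorem}

Some lower bound on $\delta$ is needed here. For $d=1$, Cai, Jeznach and Tolsa~\cite{CJT} have constructed counterexamples of every dimension $\delta<1/2$.

\subsection{Applications:} For limit sets, Theorem~\ref{thm:main} extends Theorem~\ref{thm:tolsa} to all dimensions in which harmonic measure is defined.

\begin{corollary}\label{cor:flat}
Let $\Gamma$, $\Lambda$ and $\delta$ be as in Theorem~\ref{thm:main}, with $d\ge2$ and $\delta>d-1$. Then the harmonic measure of $\RR^{d+1}\setminus(\Lambda\times\{0\})$ has dimension less than $\delta$.
\end{corollary}

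The proof also gives several characterizations of spheres. Let $\mu$ be the Patterson--Sullivan measure on $\Lambda$. Let $J$ be the jump measure of the stable process observed only on $\Lambda$, which is defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:equiv}
Under the hypotheses of Theorem~\ref{thm:main}, the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is a round sphere,
\item $\omega_t$ and $\mu$ are not mutually singular,
\item $\dim\omega_t=\delta$,
\item $dJ=c\,|x-y|^{t-2\delta}\,d\mu(x)\,d\mu(y)$ for some $c>0$.
\end{enumerate}
\end{theorem}

\subsection{Some history:} Carleson~\cite{Car} found the dimension drop for harmonic measure on certain planar Cantor sets. It was extended to classes of conformal repellers by Volberg~\cite{Vol} and by Urba\'nski and Zdunik~\cite{UZ}, among others. Azzam~\cite{Azz} proved it for uniformly nonflat Ahlfors regular boundaries of codimension at most one, and asked about larger codimension. David, Jeznach and Julia~\cite{DJJ} showed that it can fail there, which disproved a conjecture of Volberg. As far as I know, the problem treated in Theorem~\ref{thm:main} has remained open.

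There is a parallel theory for Brownian motion in negative curvature~\cite{Led} and for random walks on hyperbolic groups~\cite{BHM}; see~\cite{KT,Bog} for recent singularity theorems. From that theory we take the idea of comparing two boundary measures through their invariant currents.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$, $\Lambda$, $\delta$ and $t$ are as in Theorem~\ref{thm:main}. We write $\omega=\omega_t$ and
\begin{align*}
\alpha=d-t,\qquad s=\delta-t,\qquad a=2\delta-t=\delta+s .
\end{align*}

\subsection{Limit sets:} Every M\"obius transformation satisfies
\begin{align}\label{eq:mob}
|\gamma x-\gamma y|^2=|\gamma'(x)|\,|\gamma'(y)|\,|x-y|^2 .
\end{align}
We use the following classical facts.

\begin{theorem}\cite{Sul79,Sul84}\label{thm:sullivan}
There is a measure $\mu$ with support $\Lambda$ such that
\begin{enumerate}
\item $\mu(\gamma E)=\int_E|\gamma'|^\delta d\mu$ for all $\gamma\in\Gamma$ and Borel sets $E\subset\Lambda$,
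\item $\mu(B(x,r))\asymp r^\delta$ for $x\in\Lambda$ and $0<r\le\diam\Lambda$,
\item the measure $|x-y|^{-2\delta}d\mu(x)\,d\mu(y)$ is invariant and ergodic under $\Gamma$.
\end{enumerate}
Moreover, if $\Lambda$ is a proper subset of a $\Gamma$-invariant round $k$-sphere, then $\delta<k$.
\end{theorem}

In particular $\delta<d$, so $0<s<\alpha<2$ and $\Lambda$ has Lebesgue measure zero.

\begin{lemma}\label{lem:elevator}
There is $A\ge1$ such that for every $x\in\Lambda$ and $0<r\le\diam\Lambda$, some $\gamma\in\Gamma$ satisfies $(Ar)^{-1}\le|\gamma'|\le A/r$ on $B(x,r/A)$.
\end{lemma}

\begin{proof}
The point $(x,r)$ of the upper half-space is at bounded hyperbolic distance from the convex hull of $\Lambda$. So some $\gamma\in\Gamma$ moves it into a fixed compact set. The spherical derivative of $\gamma$ is then comparable to $1/r$ on $B(x,r)$. For large $A$, the image of $B(x,r/A)$ lies in a fixed bounded neighborhood of $\Lambda$, where the spherical and Euclidean metrics are comparable.
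\end{proof}

\begin{lemma}\label{lem:zariski}
Let $\Sigma\subset\RR^d\cup\{\infty\}$ be the smallest round sphere containing $\Lambda$, and let $\iota$ be a M\"obius transformation with $\iota\Sigma=\RR^k\cup\{\infty\}$. Then no nonzero polynomial on $\RR^k$ vanishes on $\iota\Lambda\setminus\{\infty\}$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on the hyperbolic space bounded by $\Sigma$ with no fixed point at infinity and no proper invariant totally geodesic subspace. Its Zariski closure in the isometry group is infinite and has finitely many components, so it is not discrete. A closed nondiscrete subgroup with these two properties contains the identity component of the isometry group~\cite[Section 4.4]{CG}. Hence every $\Gamma$-orbit in $\Sigma$ is Zariski dense.
\end{proof}

\subsection{Riesz potentials:} We refer to~\cite{Lan} for this material. Put $U^\nu(x)=\int|x-y|^{-t}d\nu(y)$. Let $L$ be the multiple of $(-\Delta)^{\alpha/2}$ for which $LU^\nu=\nu$. Its bilinear form is
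\begin{align*}
\DD(u,v)=c_{d,\alpha}\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{d+\alpha}}\,dx\,dy .
\end{align*}
For $x\in\Lambda$ and small $r$, the restriction of $\mu$ to $B(x,r)$ has energy $O(r^{2\delta-t})$. Hence any set of full $\mu$-measure has capacity at least $cr^t$ in $B(x,r)$. By Wiener's criterion, such a set is not thin at any point of $\Lambda$. In particular all points of $\Lambda$ are regular.

We normalize $\omega$ so that $U^\omega=1$ on $\Lambda$. For $x\notin\Lambda$, let $\omega^x$ be the balayage of the unit mass at $x$ onto $\Lambda$; this is the hitting distribution of the stable process started at $x$. The functions
\begin{align*}
g=1-U^\omega\qquad\text{and}\qquad g^x=|\cdot-x|^{-t}-U^{\omega^x}
\end{align*}
vanish on $\Lambda$, are positive off $\Lambda$, and are continuous apart from the pole of $g^x$. For $f\in C(\Lambda)$, the function $Hf(x)=\int f\,d\omega^x$ extends $f$ continuously to $\RR^d$ and satisfies $LHf=0$ off $\Lambda$.

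\subsection{A comparison lemma:}

\begin{definition}
A function $u\ge0$ on $\RR^d$ is \emph{admissible} in an open ball $B$ if
\begin{enumerate}
\item $\int u(x)(1+|x|)^{-d-\alpha}dx<\infty$,
\item $u|_B$ is continuous, belongs to $H^{\alpha/2}_{\rm loc}(B)$, and vanishes on $\Lambda\cap B$,
\item $Lu=0$ in $B\setminus\Lambda$.
\end{enumerate}
We then write $\nu_u$ for the distribution $-Lu$ on $B$.
\end{definition}

For example $\nu_g=\omega$, and $\nu_{g^x}=\omega^x$ on balls that avoid $x$. The boundary Harnack inequality of Bogdan, Kulczycki and Kwa\'snicki holds for arbitrary open sets. We need this case of it.

\begin{theorem}\cite[Theorem 1]{BKK}\label{thm:bhp}
There is $C_0=C_0(d,\alpha)$ such that if $u$ and $v$ are admissible in $4B$, then $u(y)v(x)\le C_0\,u(x)v(y)$ for all $x,y\in B\setminus\Lambda$.
\end{theorem}

\begin{lemma}\label{lem:compare}
Suppose $u$ and $v$ are admissible in $4B$ and $v>0$ on $B\setminus\Lambda$. Then for every $x\in B\setminus\Lambda$,
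\begin{align*}
0\le\nu_u\le C_0\frac{u(x)}{v(x)}\,\nu_v\qquad\text{on }B .
\end{align*}
In particular $\omega^x\asymp\omega$ for every $x\notin\Lambda$, with constants depending on $x$.
\end{lemma}

\begin{proof}
Let $w$ be a difference of admissible functions with $w>0$ on $B\setminus\Lambda$. We claim that $Lw\le0$ in $B$. Take $0\le\phi\in C_c^\infty(B)$. Let $\phi_n=(\phi-nw)_+$ on $B$ and $\phi_n=0$ elsewhere. The function $\phi-\phi_n$ is continuous, lies in $H^{\alpha/2}$, has compact support in $B$, and vanishes on $\Lambda$. It is the limit in $H^{\alpha/2}$ of the functions $(\phi-\phi_n-\epsilon)_+$, which have compact support in $B\setminus\Lambda$. Therefore $\DD(w,\phi)=\DD(w,\phi_n)$. Since $(\phi-nw)_+$ is nonincreasing in $w$ and $1$-Lipschitz in $\phi$,
\begin{align*}
(w(y)-w(y'))(\phi_n(y)-\phi_n(y'))\le|w(y)-w(y')|\,|\phi(y)-\phi(y')| .
\end{align*}
The right side is integrable against the kernel of $\DD$. For almost every $(y,y')$, the left side is zero once $n$ is large. Fatou's lemma gives $\DD(w,\phi)\le0$, which proves the claim.

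Now apply the claim to $u+\epsilon v$, and to $Kv-u$ with $K>C_0u(x)/v(x)$. The second function is positive on $B\setminus\Lambda$ by Theorem~\ref{thm:bhp}. For the last assertion, cover $\Lambda$ by finitely many small balls and compare $g$ with $g^x$.
\end{proof}

\subsection{The trace form:} For Lipschitz functions $f_1,f_2$ on $\Lambda$ put
\begin{align*}
\EE(f_1,f_2)=\DD(Hf_1,Hf_2).
\end{align*}
Here $Hf_2$ may be replaced by any compactly supported Lipschitz extension of $f_2$. The remark on thinness above shows that $\Lambda$ is a quasi-support of $\mu$. So by the theory of time changes~\cite[Section 6.2]{FOT}, the closure of $\EE$ is a regular Dirichlet form on $L^2(\mu)$. It is the quadratic form of $S_0^{-1}$, where
\begin{align*}
S_0\phi(x)=\int|x-y|^{-t}\phi(y)\,d\mu(y).
\end{align*}
The operator $S_0$ is positive and injective, and it is compact because $t<\delta$. In other words,
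\begin{align}\label{eq:dual}
\EE(f,f)=\sup_{\phi\in L^2(\mu)}\big(2\ip{f,\phi}-\ip{S_0\phi,\phi}\big).
\end{align}

\begin{lemma}\label{lem:BD}
There is a symmetric Radon measure $J$ on the complement of the diagonal in $\Lambda\times\Lambda$ such that, for Lipschitz $f$,
\begin{align}\label{eq:BD}
\EE(f,f)=\frac12\iint(f(x)-f(y))^2\,dJ+\int f^2\,d\omega .
\end{align}
The measure $|x-y|^{-t}dJ$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
The Beurling--Deny formula~\cite[Section 3.2]{FOT} writes $\EE$ as the sum of a strongly local part $\EE^c$, a jump part and a killing part. The killing measure is $\omega$, because $H1=U^\omega$. For Lipschitz $f$, put $f_n=n^{-1}\sin(nf)$ and $\tilde f_n=n^{-1}\cos(nf)$. By the chain rule,
\begin{align*}
\EE^c(f,f)=\EE^c(f_n,f_n)+\EE^c(\tilde f_n,\tilde f_n).
\end{align*}
These functions have extensions to $\RR^d$ with supports in a fixed compact set, bounded Lipschitz constants, and sup norms tending to zero. As $\alpha<2$, the $\DD$-energies of the extensions tend to zero. They dominate the $\EE$-energies, so $\EE^c(f,f)=0$.

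By~\eqref{eq:mob}, the map $\nu\mapsto\gamma_*(|\gamma'|^{t/2}\nu)$ preserves Riesz energy. By~\eqref{eq:dual}, the map $f\mapsto|\gamma'|^{t/2}f\circ\gamma$ therefore preserves $\EE$ for $\gamma\in\Gamma$. For functions with disjoint supports we have $\EE(f_1,f_2)=-\iint f_1(x)f_2(y)\,dJ$. The invariance of $|x-y|^{-t}dJ$ now follows from~\eqref{eq:mob}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Outline of proof} The theorem is the combination of three statements.

\begin{proposition}\label{prop:ac}
If $\dim\omega=\delta$, then $\omega\ll\mu$.
\end{proposition}

\begin{proposition}\label{prop:jump}
If $\omega\ll\mu$, then $dJ=c\,|x-y|^{-a}d\mu(x)\,d\mu(y)$ for some $c>0$.
\end{proposition}

\begin{proposition}\label{prop:rigid}
If $dJ=c\,|x-y|^{-a}d\mu(x)\,d\mu(y)$ for some $c>0$, then $\Lambda$ is a round sphere.
\end{proposition}

We prove the first two in this section and the third in Section~\ref{sec:rigid}.

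\subsection{Full dimension implies absolute continuity:} We use a lemma that goes back to Bourgain and was developed by Batakis and Azzam. This formulation is Tolsa's.

\begin{lemma}\cite[Section 2.4]{Tol}, \cite[Section 5]{Azz}\label{lem:bourgain}
For every compact Ahlfors $\delta$-regular set $E$ there is $M>1$ with the following property. Let $\nu$ be a finite measure on $E$, and write $\Theta(x,r)=r^{-\delta}\nu(B(x,r))$. Suppose there is $c_1\in(0,1)$ such that, for all $x\in E$ and $0<r\le\diam E$, one can find $y\in E\cap B(x,r)$ and $q\in[c_1r,r]$ with
\begin{align*}
\Theta(y,q)\ge M\Theta(x,r)\qquad\text{or}\qquad\Theta(y,q)\le M^{-1}\Theta(x,r).
\end{align*}
Then $\dim\nu<\delta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:ac}]
For $\gamma\in\Gamma$ let $\omega_\gamma=\gamma_*(|\gamma'|^{t/2}\omega)$. By~\eqref{eq:mob}, the Kelvin transform of $g$ is
\begin{align*}
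g_\gamma:=|(\gamma^{-1})'|^{t/2}\,g\circ\gamma^{-1}=|(\gamma^{-1})'|^{t/2}-U^{\omega_\gamma}.
\end{align*}
The first term on the right is either a constant or a multiple of $|\cdot-\gamma\infty|^{-t}$. So $g_\gamma$ is admissible in every ball that avoids $\gamma\infty$, and $\nu_{g_\gamma}=\omega_\gamma$. By Lemma~\ref{lem:compare}, the measures $\gamma_*\omega$ and $\omega$ are equivalent.

Since $\dim\omega=\delta$, the hypothesis of Lemma~\ref{lem:bourgain} fails for $\nu=\omega$ and each $c_1=1/i$, $i\ge2$. So there are $x_i\in\Lambda$ and $r_i$ such that
\begin{align}\label{eq:flat}
M^{-1}<\frac{\Theta(y,q)}{\Theta(x_i,r_i)}<M\qquad\text{for all }y\in\Lambda\cap B(x_i,r_i),\quad r_i/i\le q\le r_i .
\end{align}
Let $\gamma_i$ be given by Lemma~\ref{lem:elevator}. Put $b=1/(4A^2)$ and $B_i=B(\gamma_ix_i,b)$. Then $4B_i\subset\gamma_iB(x_i,r_i/A)$, so $4B_i$ avoids $\gamma_i\infty$. Apply Lemma~\ref{lem:compare} to $g$ and $g_{\gamma_i}$ in both orders. It shows that on $B_i$ the measure $\omega$ is comparable to a multiple of $(\gamma_i)_*\omega$, with constants independent of $i$. Hence for large $i$, for $y\in\Lambda\cap\frac12B_i$ and for $1/i\le q\le b/2$, the bounds~\eqref{eq:flat} give
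\begin{align*}
\frac{\omega(B(y,q))}{\omega(B_i)}\le C\,\frac{\omega(B(\gamma_i^{-1}y,Aqr_i))}{\omega(B(x_i,br_i/A))}\le C'q^\delta .
\end{align*}
Pass to a subsequence with $\gamma_ix_i\to x_\infty$. Then $\omega(B(y,q))\le C'\omega(\Lambda)q^\delta$ for all $y\in\Lambda\cap B(x_\infty,b/4)$ and all $q\le b/2$. Thus $\omega\ll\mu$ on a nonempty relatively open subset of $\Lambda$. Its $\Gamma$-translates cover $\Lambda$, and $\Gamma$ preserves both measure classes.
\end{proof}

\subsection{The jump measure:}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Fix a ball $B$ centered on $\Lambda$ and a point $x\in B\setminus\Lambda$. Let $f_1,f_2\ge0$ be Lipschitz functions on $\Lambda$, with $f_1=0$ on $\Lambda\cap4B$ and $f_2$ supported in $B$. Then $Hf_1$ is admissible in $4B$. By Lemma~\ref{lem:compare},
\begin{align*}
\iint f_1\otimes f_2\,dJ=\int f_2\,d\nu_{Hf_1}\le\frac{C_0}{g(x)}\int f_1\,d\omega^x\int f_2\,d\omega\le C_B\int f_1\,d\omega\int f_2\,d\omega .
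\end{align*}
The sets $(\Lambda\setminus\overline{4B})\times(\Lambda\cap B)$ cover the complement of the diagonal. So $J\ll\omega\times\omega\ll\mu\times\mu$. By Lemma~\ref{lem:BD} and ergodicity, $|x-y|^{-t}dJ=c\,|x-y|^{-2\delta}d\mu\,d\mu$ for some $c\ge0$.

It remains to exclude $c=0$. In that case~\eqref{eq:BD} and~\eqref{eq:dual} would give $S_0\phi=\phi/p$ for bounded $\phi$, where $p=d\omega/d\mu$. This is impossible, since $S_0$ is compact and injective and $\mu$ has no atoms.
\end{proof}

\section{Mutually inverse Riesz kernels}\label{sec:rigid}

In this section we prove Proposition~\ref{prop:rigid}. Assume its hypothesis. Let $\Sigma$ be the smallest round sphere containing $\Lambda$, and let $k=\dim\Sigma\ge1$. Suppose for a contradiction that $\Lambda\ne\Sigma$. Then $\delta<k$ by Theorem~\ref{thm:sullivan}.

Formula~\eqref{eq:BD} extends to the whole domain of $\EE$, with the quasi-continuous version of $f$ in the last term. Multiplication by a Lipschitz function preserves this domain, because $\int|x-y|^{2-a}d\mu(y)$ is bounded.

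\subsection{Passing to a cylinder:} Fix a loxodromic element $\gamma\in\Gamma$, with fixed points $\gamma^\pm$. Choose $\iota$ as in Lemma~\ref{lem:zariski}, sending these points to $0$ and $\infty$. Writing $\iota x=e^{\tau_x}\theta_x$ identifies $Y=\Lambda\setminus\{\gamma^\pm\}$ with a subset of the cylinder $\RR\times S^{k-1}$. We may assume that
\begin{align*}
\gamma(\tau,\theta)=(\tau+\ell,O\theta)
\end{align*}
with $\ell>0$ and $O$ orthogonal. On the cylinder define
\begin{align*}
\rho(x,y)=\big(2\cosh(\tau_x-\tau_y)-2\,\theta_x\cdot\theta_y\big)^{1/2}\ \ge\ |\tau_x-\tau_y| .
\end{align*}
By~\eqref{eq:mob}, for $x,y\in Y$ we have
\begin{align*}
\rho(x,y)^2=\lambda(x)\lambda(y)|x-y|^2,\qquad\text{where }\lambda(x)=\frac{|\gamma^+-\gamma^-|}{|x-\gamma^+|\,|x-\gamma^-|}.
\end{align*}
Put $dm=\lambda^\delta d\mu$ and $h=\lambda^{-t/2}$. The measure $m$ is $\gamma$-invariant, so it is Ahlfors $\delta$-regular on the cylinder at scales at most $1$. Since $1/\lambda$ is Lipschitz on $\Lambda$, we have $h(x)\asymp h(y)$ whenever $\rho(x,y)\le1$.

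Let $S$ be the operator on $L^2(Y,m)$ with kernel $\rho^{-t}=h(x)h(y)|x-y|^{-t}$. It is positive, injective, bounded by Schur's test, and commutes with $\gamma$. Let $Q$ be the form of $S^{-1}$. Compare~\eqref{eq:dual} with the same formula for $Q$, using bounded test functions with compact support in $Y$. This gives $Q(u,u)=\EE(u/h,u/h)$. Since $t+a=2\delta$, the hypothesis on $J$ becomes
\begin{align}\label{eq:Q}
Q(u,u)=\frac c2\iint\Big(\frac{u(x)}{h(x)}-\frac{u(y)}{h(y)}\Big)^2h(x)h(y)\,\rho^{-a}\,dm\,dm+\int\frac{u^2}{h^2}\,d\omega .
\end{align}

\subsection{Removing the long jumps:} Let $N$ be a large parameter at distance at least $1/8$ from $a/2+\ZZ$. From now on, constants do not depend on $N$. Fix a smooth function $\chi:\RR\to[0,1]$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. For a constant $\epsilon\in(0,1)$ chosen in the next lemma, put
\begin{align*}
r=\epsilon/N,\qquad F(x,y)=c\,\chi(\rho^2/r^2)\,\rho^{-a}.
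\end{align*}
We also write $F$ for the bounded operator on $L^2(Y,m)$ with this kernel. The next proof uses Davies' method of exponential weights~\cite{Dav}, as applied to truncated jump kernels in~\cite{CKS}.

\begin{lemma}\label{lem:R}
If $\epsilon$ is small enough, then for all large $N$ the operator $S^{-1}+F$ has a bounded inverse $R$. It commutes with $\gamma$ and satisfies
\begin{enumerate}
\item $(I-RF)S=R$,
\item $\norm{e^{-\sigma\tau}Re^{\sigma\tau}}\le1$ for $|\sigma|\le2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider real functions. Let $P(u,v)=Q(u,v)+\ip{Fu,v}$. In~\eqref{eq:Q}, discard the last term, replace $c\rho^{-a}$ by the smaller kernel $F$, and expand the square. This gives
\begin{align*}
P(u,u)\ge\int u(x)^2\int\frac{h(y)}{h(x)}F(x,y)\,dm(y)\,dm(x)\ge c_2\,r^{-s}\norm u^2 .
\end{align*}
For the last step, note that the annulus $\{r\le\rho(x,\cdot)\le Kr\}$ has measure at least $r^\delta$ for a suitable constant $K$. So $R$ exists, and (1) follows from $R(S^{-1}+F)S=S$.

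Let $\psi$ be a bounded truncation of $\sigma\tau$, with $|\sigma|\le2N$. Then $e^{\pm\psi}$ extend to Lipschitz functions on $\Lambda$, and $|\psi(x)-\psi(y)|\le2N\rho(x,y)$. The polarized form of~\eqref{eq:Q} gives
\begin{align*}
P(e^\psi u,e^{-\psi}u)=P(u,u)-\iint u(x)u(y)\big(\cosh(\psi(x)-\psi(y))-1\big)\big(c\rho^{-a}-F\big)\,dm\,dm .
\end{align*}
The kernel in the last integral is supported in $\{\rho\le r\}$ and is at most $CN^2\rho^{2-a}$. Since $s<2$, Schur's test bounds the integral by $CN^2r^{2-s}\norm u^2=C\epsilon^2r^{-s}\norm u^2$, with $C$ independent of $\epsilon$. For small $\epsilon$ and large $N$ we get
\begin{align*}
P(e^\psi u,e^{-\psi}u)\ge\norm u^2 .
\end{align*}
When $u=e^{-\psi}Re^\psi\phi$, the left side equals $\ip{\phi,u}$. Hence $\norm{e^{-\psi}Re^\psi}\le1$. Removing the truncation proves (2).
\end{proof}

\subsection{The twisted operators:} Let $Y_0=Y\cap\{0\le\tau<\ell\}$. Suppose $T$ is a bounded operator on $L^2(Y,m)$ that commutes with $\gamma$. Define operators on $L^2(Y_0,m)$ by
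\begin{align*}
T_n\phi=1_{Y_0}\,T(\phi\circ\gamma^{-n}),\qquad T^z=\sum_{n\in\ZZ}z^nT_n .
\end{align*}
If $T$ has a kernel, then $T^z$ has kernel $\sum_nz^nT(x,\gamma^ny)$. For the operators $S$, $F$ and $R$, the norms $\norm{T_n}$ decay exponentially. On the unit circle, $T\mapsto T^z$ respects products, and $\norm{T^z}\le\norm T$ by Plancherel's theorem. Write
\begin{align*}
\sigma(z)=\ell^{-1}\log|z| .
\end{align*}
By Lemma~\ref{lem:R}, $R^z$ is holomorphic on the annulus $\{|\sigma(z)|<2N\}$. Applying the Plancherel bound to $e^{-\sigma\tau}Re^{\sigma\tau}$ shows that on this annulus
\begin{align}\label{eq:Rz}
\norm{e^{-\sigma(z)\tau}R^ze^{\sigma(z)\tau}}\le1 .
\end{align}

Let $d_j=\binom{j+k-1}{k-1}$ be the dimension of the space of homogeneous polynomials of degree $j$ on $\RR^k$.

\begin{lemma}\label{lem:poles}
The families $S^z$ and $F^z$ extend meromorphically to $\mathbb C\setminus\{0\}$, the first with values in the bounded operators and the second with values in the trace class. All poles are simple, and
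\begin{enumerate}
\item the poles of $S^z$ lie on the circles $\sigma(z)=\pm(j+t/2)$, $j\ge0$,
\item the poles of $F^z$ lie on the circles $\sigma(z)=\pm(j+a/2)$, $j\ge0$.
\end{enumerate}
In both cases, the ranks of the residues on a circle with index $j$ add up to $d_j$.
\end{lemma}

\begin{proof}
Let $\nu$ be $t/2$ or $a/2$, so that $\nu>\max\{0,(k-2)/2\}$. The generating function of the Gegenbauer polynomials gives
\begin{align}\label{eq:gegen}
\rho(x,y)^{-2\nu}=\sum_{j\ge0}C_j^\nu(\theta_x\cdot\theta_y)\,e^{-(j+\nu)|\tau_x-\tau_y|}\qquad(\tau_x\ne\tau_y).
\end{align}
On $[-1,1]$ we have $|C_j^\nu|\le C_j^\nu(1)\le C(1+j)^{2\nu}$. By Bernstein's inequality on the sphere,
\begin{align}\label{eq:bern}
|\nabla_\theta^p\,C_j^\nu(\theta\cdot\theta')|\le C_p(1+j)^{2\nu+p}.
\end{align}

Homogeneous polynomials of degree $j$ restrict on $S^{k-1}$ to the sums of spherical harmonics of degrees $j,j-2,\dots$. Choose an orthonormal basis $p_{j1},\dots,p_{jd_j}$ of this space, consisting of complex spherical harmonics with $p_{ji}\circ O=\zeta_{ji}p_{ji}$ and $|\zeta_{ji}|=1$. We claim that
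\begin{align*}
C_j^\nu(\theta\cdot\theta')=\sum_{i=1}^{d_j}c_{ji}\,p_{ji}(\theta)\overline{p_{ji}(\theta')}\qquad\text{with all }c_{ji}>0 .
\end{align*}
For $k\ge3$, put $\nu_0=(k-2)/2<\nu$. The claim follows from the addition theorem and the connection formula~\cite[Section 18.18]{DLMF}
\begin{align*}
C_j^\nu=\sum_{0\le i\le j/2}\frac{(\nu-\nu_0)_i\,(\nu)_{j-i}\,(\nu_0+j-2i)}{i!\,(\nu_0)_{j-i+1}}\,C^{\nu_0}_{j-2i}.
\end{align*}
For $k=2$, use $C_j^\nu(\cos\vartheta)=\sum_{i=0}^j\frac{(\nu)_i(\nu)_{j-i}}{i!(j-i)!}\cos((j-2i)\vartheta)$. For $k=1$, use $C_j^\nu(\pm1)=(\pm1)^j(2\nu)_j/j!$.

For $x,y\in Y_0$ we can now sum the geometric series:
\begin{align*}
\sum_{n\ge2}z^n\rho(x,\gamma^ny)^{-2\nu}=\sum_{j,i}c_{ji}\,\frac{w_{ji}^2}{1-w_{ji}}\;e^{(j+\nu)\tau_x}p_{ji}(\theta_x)\;e^{-(j+\nu)\tau_y}\overline{p_{ji}(\theta_y)},
\end{align*}
where $w_{ji}=z\,\overline{\zeta_{ji}}\,e^{-(j+\nu)\ell}$. Since $|\tau_x-\tau_y|\le\ell$, the right side converges with all derivatives, locally uniformly in $z$ away from the points where some $w_{ji}=1$. It converges in trace norm as well, because the trace norm is controlled by finitely many derivatives of the kernel; see~\eqref{eq:sing} below. This gives the continuation.

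At a pole, the residue is a sum of rank one operators, one for each $i$ for which $\zeta_{ji}$ has a given value $\zeta$. The corresponding functions $p_{ji}(\theta)$ are linearly independent in $L^2(Y_0,m)$. Indeed, a linear combination $p$ satisfies $p\circ O=\zeta p$. So if it vanishes almost everywhere on $Y_0$, it vanishes on $Y$, and then $p=0$ by Lemma~\ref{lem:zariski}. The ranks on the circle $\sigma(z)=j+\nu$ therefore add up to $d_j$.

The terms with $n\le-2$ give the circles $\sigma(z)=-(j+\nu)$ in the same way. The terms with $|n|\le1$ are holomorphic on $\mathbb C\setminus\{0\}$, and for $F$ their kernels are smooth. Finally, $F(x,\gamma^ny)=c\rho(x,\gamma^ny)^{-a}$ for $|n|\ge2$ once $r<\ell$.
\end{proof}

The weight $e^{N\tau}$ varies by an exponentially large factor over $Y_0$. The point of the next lemma is that the twisted kernel still obeys polynomial bounds. We write $s_i(T)$ for the singular values of $T$.

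\begin{lemma}\label{lem:upper}
Let $\delta'>\delta$ and $K\geq1$. If $\sigma=\sigma(z)\in\{-N,0,N\}$, then
\begin{align*}
\sum_{i\ge1}\log\big(1+K\,s_i(e^{-\sigma\tau}F^ze^{\sigma\tau})\big)\le C\,N^{\delta'}\log N .
\end{align*}
\end{lemma}

\begin{proof}
Suppose first that $\sigma=N$, and write $v=\tau_y-\tau_x$. For $|w|>1$ we have $w^2/(1-w)=-\sum_{n\le1}w^n$. So the formula in the previous proof shows that $e^{-N\tau}F^ze^{N\tau}$ has kernel $\sum_n(z/|z|)^n\,W(x,\gamma^ny)$, where
\begin{align*}
W(x,y)=e^{Nv}\Big(F(x,y)-c\sum_{j+a/2<N}C_j^{a/2}(\theta_x\cdot\theta_y)\,e^{-(j+a/2)v}\Big).
\end{align*}
This function is smooth on the whole cylinder. We claim that, with $\kappa=\min\{a/2,1/16\}$,
\begin{align}\label{eq:W}
|\nabla_x^pW(x,y)|\le C_p\,N^{a+1+p}e^{-\kappa|v|}.
\end{align}
For $v\le1/N$, estimate the two terms separately. The first satisfies the bound because $e^{Nv}\le e$ and $|\nabla_x^pF|\le C_pN^{a+p}e^{-a|v|/2}$. The second does so by~\eqref{eq:bern}, since it has $O(N)$ summands and $1/8\le N-j-a/2\le N$ in each. For $v\ge1/N$ we have $F=c\rho^{-a}$, so~\eqref{eq:gegen} gives
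\begin{align*}
W(x,y)=c\sum_{j+a/2>N}C_j^{a/2}(\theta_x\cdot\theta_y)\,e^{-(j+a/2-N)v}.
\end{align*}
By~\eqref{eq:bern}, its derivatives of order $p$ are at most
\begin{align*}
C_p\,e^{-v/16}\sum_{j+a/2>N}(1+j)^{a+p}e^{-(j+a/2-N)/(2N)}\le C_p'\,N^{a+1+p}e^{-v/16}.
\end{align*}
This proves~\eqref{eq:W}. The case $\sigma=-N$ is the same with $v$ replaced by $-v$, and for $\sigma=0$ we take $W=F$.

Summing over $n$, we see that the kernel of $T=e^{-\sigma\tau}F^ze^{\sigma\tau}$ has $x$-derivatives of order $p$ bounded by $M_p=C_pN^{a+1+p}$. For small $q$, divide $Y_0$ into $O(q^{-\delta})$ pieces of diameter at most $q$. On each piece, replace the kernel by its Taylor polynomial in $x$ of degree $p-1$. The result has rank $O_p(q^{-\delta})$ and differs from $T$ by $O_p(M_pq^p)$ in norm. Hence, for every $p\ge0$ and $i\ge1$,
\begin{align}\label{eq:sing}
s_i(T)\le C_p'\,M_p\,i^{-p/\delta}.
\end{align}
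Using $p=0$, the terms with $i\le N^{\delta'}$ contribute $O(N^{\delta'}\log N)$ to the sum. For $p>\delta$, the other terms contribute $O_p(N^{a+1+\delta'-p(\delta'/\delta-1)})$. This is bounded if $p$ is large.
\end{proof}

\subsection{Counting zeros and poles:} We finish with Jensen's formula for a Fredholm determinant. This device is familiar from the counting of resonances. In particular, bounding a determinant in terms of the dimension of a limit set is an idea found in~\cite{GLZ}.

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
On the annulus $\{|\sigma(z)|<2N\}$ define
\begin{align*}
E(z)=I-R^zF^z,\qquad D(z)=\det E(z).
\end{align*}
By Lemma~\ref{lem:R}, the identity
\begin{align}\label{eq:key}
E(z)S^z=R^z
\end{align}
holds on the unit circle. By meromorphic continuation it holds on the annulus. On the unit circle it implies $E(z)(I+S^zF^z)=I$, so
\begin{align}\label{eq:inverse}
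D(z)^{-1}=\det(I+S^zF^z)\qquad\text{for }|z|=1 .
\end{align}

We claim that $D$ is meromorphic, and that at every point $z_0$ of the annulus
\begin{align}\label{eq:order}
\ord_{z_0}D\ge\rank\Res_{z_0}S^z-\rank\Res_{z_0}F^z .
\end{align}
Let $\Pi$ be the orthogonal projection onto the range of $\Res_{z_0}E$. Its rank is at most $\rank\Res_{z_0}F^z$. The family
\begin{align*}
\widetilde E(z)=\big(I-\Pi+(z-z_0)\Pi\big)E(z)
\end{align*}
is holomorphic near $z_0$ and differs from $I$ by a trace class operator. Its determinant is $(z-z_0)^{\rank\Pi}D(z)$. By~\eqref{eq:key}, the product $\widetilde E(z)S^z$ is holomorphic near $z_0$. So $\widetilde E(z_0)$ annihilates the range of $\Res_{z_0}S^z$. A Fredholm determinant vanishes to order at least the dimension of the kernel, and~\eqref{eq:order} follows.

Let $\Phi(\sigma)$ be the mean of $\log|D|$ over the circle $\sigma(z)=\sigma$. By Jensen's formula, \eqref{eq:order} and Lemma~\ref{lem:poles},
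\begin{align*}
\Phi(N)+\Phi(-N)-2\Phi(0)&=\ell\sum_{|\sigma(z_0)|<N}(N-|\sigma(z_0)|)\ord_{z_0}D\\
&\ge2\ell\sum_{j\ge0}d_j\big[(N-j-t/2)_+-(N-j-a/2)_+\big].
\end{align*}
Each bracket is nonnegative, and it equals $(a-t)/2=s$ when $j\le N-a/2$. So for large $N$,
\begin{align}\label{eq:lower}
\Phi(N)+\Phi(-N)-2\Phi(0)\ge c_3N^k\qquad\text{with }c_3>0 .
\end{align}

Now fix $\delta'$ with $\delta<\delta'<k$. Recall that $|\det(I+T)|\le\prod_i(1+s_i(T))$, and that conjugation by $e^{\sigma\tau}$ on $L^2(Y_0,m)$ does not change a determinant. So~\eqref{eq:Rz} and Lemma~\ref{lem:upper} give
\begin{align*}
\Phi(\pm N)\le CN^{\delta'}\log N .
\end{align*}
On the unit circle $\norm{S^z}\le\norm S$, so~\eqref{eq:inverse} and Lemma~\ref{lem:upper} give
\begin{align*}
-\Phi(0)\le CN^{\delta'}\log N .
\end{align*}
These bounds contradict~\eqref{eq:lower} as $N\to\infty$. Hence $\Lambda=\Sigma$.
\end{proof}

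\section{Proofs of Theorem~\ref{thm:equiv} and Corollary~\ref{cor:flat}}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
If $\Lambda$ is a round sphere, then $\omega$ is rotation invariant by uniqueness, and $\mu$ is comparable to surface measure by Ahlfors regularity. So (1) implies (2). Every set of positive $\mu$-measure has dimension $\delta$, so (2) implies (3). Propositions~\ref{prop:ac} and~\ref{prop:jump} show that (3) implies (4), and Proposition~\ref{prop:rigid} shows that (4) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
The Newtonian kernel of $\RR^{d+1}$ is $|x-y|^{-(d-1)}$. So $\omega_{d-1}$ is the Newtonian equilibrium measure of $\Lambda\times\{0\}$. The complement of this set is connected, so its harmonic measure is equivalent to $\omega_{d-1}$. Since $d-1<\delta<d$, the set $\Lambda$ is not a sphere. Apply Theorem~\ref{thm:main} with $t=d-1$.
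\end{proof}

\end{document}
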